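# Generalized Reservoir Computing Is Generic Above a Sharp Dissipation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reservoir computing (RC) [1,2] turns a dynamical system into an information processor, provided that the system forgets its initial state. Generalized reservoir computing (GRC) [3] drops this requirement and relies on a nonlinear readout to make the output reproducible. However, the existence of such a readout has been supported only by solvable examples and numerical fits. Here we prove that it exists generically, and we identify the physical condition that governs it. Consider a dissipative reservoir driven by random symbols of entropy $H$, and let $\sigma$ be minus the sum of its conditional Lyapunov exponents. For a $C^1$-generic reservoir, $\sigma>H$ implies that the present state alone determines the entire input history, however many exponents are positive. When all steady states meet this condition, a memoryless readout approximates any fading-memory target from every initial state. The threshold is sharp: in a physical steady state with $\sigma<H$, no such readout recalls even the latest input. Finally, for a specified system such as the Lorenz 96 model, we replace genericity with an arbitrarily weak input mask, which works for every input sequence.

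---

Computing with a physical substance requires reliable outputs from dynamics that were not designed for computation. Conventional RC secures them through the echo state property (ESP), under which the state is a function of the input history [1,2]. Its universality theorems are formulated within this class [4,5]. Chaotic substances are excluded, because their states remain sensitive to the initial condition.

Kubota, Imai, Tsunegi, and Nakajima [3] observed that only the output needs the ESP. They called a readout that achieves this a time-invariant (TI) transformation, derived it for several periodic or trending systems, and fitted it numerically for chaotic ones. Their experiments used memoryless readouts, so all memory had to reside in the reservoir. Two related approaches use additional resources. Ensemble RC [6] averages over many copies of the system, and causal embedding [7] recovers an input from two consecutive states. These works leave open which chaotic reservoirs admit a TI transformation of a single present state.

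In this paper, we show that the answer is set by the *sum* of the conditional Lyapunov exponents, whereas the ESP concerns the largest one. A generic reservoir retains its whole input history when it contracts phase-space volume faster than the input supplies entropy. The proof holds in every dimension and assumes no hyperbolicity, mixing, or uniqueness of the steady state.

## TI Transformation

Let the state lie in a compact domain $X\subset\mathbb R^N$ with smooth boundary, and let

$$x_{t+1}=g_{u_t}(x_t),\qquad \hat y_t=f(x_t).$$

Each $g_u$ is a $C^1$ embedding of $X$ into its interior, as is the time-$\Delta$ map of a flow on a trapping region. Unless stated otherwise, the inputs are independent symbols from $U=\{1,\dots,K\}$, $K\ge2$, with fixed probabilities $p_u>0$. Their entropy is $H=-\sum_u p_u\ln p_u$. We write $J_u=|\det Dg_u|$.

We call $g=(g_1,\dots,g_K)$ *dissipative* if some iterate of at least one $g_u$ has absolute Jacobian less than $1$ throughout $X$. Dissipative reservoirs form an open set $\mathcal D$ in the $C^1$ topology. A property is *generic* if it holds on a countable intersection of open dense subsets of $\mathcal D$. Such an intersection is dense by Baire's theorem.

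A *steady state* is a probability measure satisfying $\mu=\sum_u p_u(g_u)_*\mu$. It defines a stationary process $(x_t,u_t)_{t\in\mathbb Z}$ [8]. Its contraction rate is

$$\sigma(\mu)=-\sum_u p_u\int\ln J_u\,d\mu .$$

For ergodic $\mu$, this equals $-(\lambda_1+\dots+\lambda_N)$, where the $\lambda_i$ are the conditional Lyapunov exponents.

A piecewise linear example shows why this rate matters. Consider the driven baker's map on $[0,1)^2$,

$$\xi_{t+1}=2\xi_t \bmod 1,\qquad \zeta_{t+1}=\rho\,\zeta_t+\frac{K\lfloor2\xi_t\rfloor+u_t-1}{2K}.$$

Its largest exponent is $\ln2$, and its contraction rate is $-\ln(2\rho)$. If this rate exceeds $\ln K$, the $2K$ possible image strips are disjoint. Then $u_{t-1}=1+(\lfloor2K\zeta_t\rfloor\bmod K)$, and inverting the map reveals the earlier inputs. Here the strips were separated by design. Our main result is that a generic reservoir achieves the same separation with probability one.

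**Theorem 1 (complete recall).** *For a generic $g\in\mathcal D$, there is a Borel map $\Phi:X\to U^{\mathbb N}$ such that*

$$\Phi(x_t)=(u_{t-1},u_{t-2},\dots)$$

*almost surely in every ergodic steady state with $\sigma(\mu)>H$.*

The map $\Phi$ is an exact TI transformation. It can be replaced, to any accuracy, by the type of readout used in Ref. [3], a multi-layer perceptron (MLP) with rectified linear units. A target $y_t=F(u_{t-1},u_{t-2},\dots)$ has *fading memory* if $F:U^{\mathbb N}\to\mathbb R$ is continuous in the product topology.

**Theorem 2 (universality).** *Let $g$ be as in Theorem 1, and suppose that all its ergodic steady states satisfy $\sigma(\mu)>H$. For every fading-memory target and every $\varepsilon>0$, there is an MLP $f$ such that, from every initial state $x_0\in X$,*

$$\limsup_{T\to\infty}\frac1T\sum_{t=1}^{T}\bigl(f(x_t)-y_t\bigr)^2\le\varepsilon\quad\text{almost surely.}\tag{1}$$

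*The same $f$ satisfies Eq. (1) for all reservoirs sufficiently close to $g$.*

The hypothesis on the steady states holds, for example, if $J_u<e^{-H}$ everywhere. Among such reservoirs, any given task is therefore solved to a given accuracy on an open dense set, which includes polynomial reservoirs.

The threshold cannot be lowered. This follows from the standard entropy balance for random dynamics (compare Ref. [9]), which we state in the form needed here.

**Proposition 3 (converse).** *Let $x_0$ have a bounded density and be independent of the inputs. Put $\sigma_T=-\frac1T\sum_{t<T}\mathbb E\ln J_{u_t}(x_t)$. For every reservoir and every delay $\tau\ge1$, the mutual information satisfies*

$$\frac1T\sum_{t<T}I(u_t;x_{t+\tau})\le\sigma_T+O(1/T).\tag{2}$$

*If $\limsup\sigma_T<H$, the long-run error probability of recalling $u_{t-\tau}$ from $x_t$ has a positive lower bound that is independent of the readout.*

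A steady state $\mu$ is *physical* if the time-averaged distribution of $x_t$ converges to $\mu$ for a set of initial states of positive volume. Taking $x_0$ uniform on that set gives $\sigma_T\to\sigma(\mu)$. Thus, in an ergodic physical steady state of a generic reservoir, recall is complete when $\sigma>H$ and fails at the first delay when $\sigma<H$.

The difficulty lies in Theorem 1. When $\sigma>H$, the states consistent with a wrong input occupy little volume, but the true state may still lie among them. This happens, for example, when all the $g_u$ coincide. A perturbation that moves the true state also moves the competing states, and chaos makes this motion hard to control. We perturb the reservoir independently in many small cells and use dissipation to show that a competing history rarely passes through the cell that last acted on the true state (see Materials and Methods and Supplementary Information S1 and S2).

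## Applications

We first note that the theorems cover open sets of chaotic reservoirs. The solenoid map $G(\theta,z)=(2\theta,\ z/10+e^{i\theta}/2)$ on the solid torus has $\sigma=\ln50$. All reservoirs near $(G,\dots,G)$ preserve an expanding cone field and hence have a positive conditional exponent. Among those sufficiently near, a generic one is universal for $K\le49$ equiprobable symbols, and none is universal for $K\ge51$.

For three reservoirs used in Ref. [3], the contraction rate can be evaluated or bounded without computing any exponent. Let each input be held for a time $\Delta$. In each case, a sufficiently large ball serves as $X$.

| Reservoir | Contraction rate | Guarantee of $\sigma>H$ |
|---|---|---|
| Lorenz model (standard parameters) | $\sigma=41\Delta/3$ | $\Delta>3H/41$ |
| Lorenz 96 model with $N\ge4$ sites | $\sigma=N\Delta$ | $N\Delta>H$ |
| Echo state network $\tanh(Wx+w_{\rm in}u)$, $W$ invertible | $\sigma\ge-\ln\lvert\det W\rvert$ | $\lvert\det W\rvert<e^{-H}$ |

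The first two rows follow from the constant divergences $-41/3$ and $-N$, and the third from $\tanh'\le1$. The conditions place no upper bound on the Lorenz 96 forcing or on the spectral radius of $W$.

Theorems 1 and 2 apply to generic small perturbations of these models. If the substance cannot be altered, a weak periodic input mask suffices. Masks are common in physical RC [10], and we choose one at random, following the random coding idea of Shannon [11]. Consider

$$x_{t+1}=g_{u_t}(x_t)+b_{\,t\bmod 2n,\ u_t},\tag{3}$$

where the $2nK$ vectors $b_{s,u}$ are drawn once, independently and uniformly from $[0,\beta]^N$. The readout receives the state and the phase $t\bmod 2n$. The phase carries no information about the input, and Proposition 3 remains valid for Eq. (3).

**Theorem 4 (specified reservoir, arbitrary input).** *Suppose that $\kappa=\sum_u\max_X J_u<1$. There is an integer $r$, depending only on $g$, with the following property. For every sufficiently small $\beta>0$, with probability tending to one as $n\to\infty$, the mask admits for each $\tau$ a memoryless readout that returns $(u_{t-1},\dots,u_{t-\tau})$ exactly at all but at most $r\tau$ of any $n$ consecutive times $t\ge n+\tau$. This holds simultaneously for all initial states and all input sequences.*

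For a constant Jacobian, $\kappa<1$ is precisely $\ln K<\sigma$. The Lorenz 96 model can therefore record arbitrary $K$-ary inputs, with an arbitrarily small fraction of errors, whenever $K<e^{N\Delta}$.

Finally, consider the analog memory task of Ref. [3], in which $u_t$ is uniform on $[-1,1]$. The memory function $C(\tau)$ is one minus the normalized mean square error of recalling $u_{t-\tau}$ [12]. Suppose that $J_u\equiv e^{-\sigma}$ and that $x_0$ has a bounded density. Then every memoryless readout obeys

$$C(\tau)\le1-\frac{6}{\pi e}\,e^{-2\sigma}.\tag{4}$$

For the Lorenz model with $\Delta=0.02$, this bound is below $0.60$. Conversely, quantize the input into $K<e^\sigma$ equal intervals before injecting it. For a generic nearby reservoir, Theorem 1 and midpoint decoding give $C(\tau)=1-K^{-2}$ in the steady state at *every* delay. The memory capacity $\sum_\tau C(\tau)$ is then infinite. With the largest such $K$, the ratio of the achieved error to the lower bound tends to $\pi e/6\approx1.42$ as $\sigma\to\infty$.

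## Discussion

This paper established the existence of memoryless TI transformations for generic reservoirs above a sharp threshold. Infinite recall was known for a contracting linear system with binary input [12]. Theorem 1 shows that contraction of distances can be replaced by contraction of volume. Theorem 2 also differs from the universality theorems of Refs. [4,5], in which the reservoir is selected for the target. Here one reservoir of fixed dimension serves every target.

The result also bears on random dynamical systems, where $I(u_{t-1};x_t)$ is known as the Furstenberg entropy. Brown and Rodriguez Hertz [13] recently expressed this quantity through Lyapunov exponents and pointwise dimensions. Theorem 1 determines its value: generically it equals $H$ whenever $\sigma>H$. The closest precedents that we know for such a statement are dimension formulas for typical or randomly perturbed self-affine systems [14,15], in which all maps are contractions.

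Several limits should be noted. Genericity is meant in the $C^1$ topology, so Theorem 1 does not decide whether a particular unperturbed model has complete recall. We do not treat $\sigma=H$ or noninvertible maps. We prove that a readout exists, but we do not bound its size or training cost, and recalling longer histories requires finer measurement of the state. Quantifying this cost in noisy devices is a natural next step.

## Materials and Methods

### Pasts of a State

For a word $w$ over $U$, let $g_w$ denote the corresponding composition of maps. Every reservoir has a $C^1$ neighborhood on which, for common constants $\Lambda\ge2$ and $d>0$,

$$\Lambda^{-1}|x-x'|\le|g_u(x)-g_u(x')|\le\Lambda|x-x'|,\qquad \operatorname{dist}(g_u(X),\partial X)>d.\tag{5}$$

A *past of depth $n$* of a point $z_0$ is a sequence of steps $(z_k,v_k)\in X\times U$, $1\le k\le n$, with $g_{v_k}(z_k)=z_{k-1}$. We allow $n=\infty$. For an integer $q\ge1$, the past is *$q$-admissible* if

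$$Q_k:=\prod_{i=1}^k\frac{J_{v_i}(z_i)}{p_{v_i}}\le q\,e^{-k/q}\qquad\text{for all }k\le n.$$

A $q$-admissible past is admissible for every larger $q$. We use two elementary facts.

*Volume bound.* For a Borel set $S\subset X$, the points having a $q$-admissible past of depth $k$ with $z_k\in S$ occupy a volume of at most

$$q\,e^{-k/q}\operatorname{vol}S.\tag{6}$$

Indeed, by a change of variables, each word contributes at most $p_{v_1}\cdots p_{v_k}$ times this amount.

*Continuation.* Suppose that $z_0$ has a past of depth $n+1$ and that $|z_0'-z_0|\le d\Lambda^{-n}$. Then $z'_0$ has a past of depth $n$ with the same symbols, and

$$|z'_k-z_k|\le\Lambda^k|z'_0-z_0|.\tag{7}$$

Indeed, for $k\le n$ and $s\le d$, the ball of radius $s$ about $z_k$ lies in $X$ by Eq. (5). Its image under $g_{v_k}$ contains the ball of radius $s/\Lambda$ about $z_{k-1}$.

### Derivation of Complete Recall

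Let $O_q(g)$ be the set of points having two infinite $q$-admissible pasts with different latest symbols $v_1$. For $\delta>0$, define

$$\mathcal G_{q,\delta}=\{g\in\mathcal D:\ \mu(O_q(g))<\delta\text{ for every steady state }\mu\text{ of }g\}.$$

We show that this set is open. If $g^j\to g$ and $z^j\in O_q(g^j)$ converge to $z$, a diagonal subsequence of the two pasts shows that $z\in O_q(g)$. Hence $O_q(g)$ is compact, and each of its closed neighborhoods contains $O_q(g^j)$ for large $j$. Now let $\mu_j$ be steady states of $g^j$ with $\mu_j(O_q(g^j))\ge\delta$. Any weak limit $\mu$ is a steady state of $g$ and gives mass at least $\delta$ to each such neighborhood. Thus $\mu(O_q(g))\ge\delta$, and the complement of $\mathcal G_{q,\delta}$ is closed.

Supplementary Information S2 proves that $\mathcal G_{q,\delta}$ is dense. A generic $g$ therefore belongs to $\bigcap_{q,j}\mathcal G_{q,1/j}$, and $\bigcup_qO_q(g)$ is null for all its steady states.

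Fix such a $g$. Let $B_v$ be the set of points having an infinite past with $v_1=v$ that is admissible for some $q$. It is a countable union of compact sets. Define $f_1(x)$ as the least $v$ with $x\in B_v$, or as $1$ if there is none.

Let $\mu$ be ergodic with $\sigma(\mu)>H$. Along the true past of $x_t$, Birkhoff's theorem gives

$$\frac1k\ln Q_k\longrightarrow H-\sigma(\mu)<0 .$$

The true past is therefore admissible for some $q$, so $x_t\in B_{u_{t-1}}$ almost surely. Different sets $B_v$ intersect only inside $\bigcup_qO_q(g)$. Consequently,

$$u_{t-1}=f_1(x_t),\qquad x_{t-1}=g_{f_1(x_t)}^{-1}(x_t)$$

almost surely, for all $t$. Iterating these relations defines $\Phi$, with a fixed value wherever an inverse is undefined. This proves Theorem 1. ∎

### Derivation of Universality

Choose a function $F_k$ of the latest $k$ inputs with $|F-F_k|\le\sqrt\varepsilon/2$. For a steady state $\mu$, define the risk

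$$R(f,\mu)=\sum_{|w|=k}p(w)\int\bigl(f(g_w(x))-F_k(w)\bigr)^2d\mu(x),$$

where $p(w)$ is the probability of $w$. The map $\Phi$ is common to all ergodic components of $\mu$, so the Borel readout $F_k\circ\Phi$ has zero risk. Continuous functions are dense in $L^2(\mu)$, and hence $\inf_{f\in C(X)}R(f,\mu)=0$ for every $\mu$.

The steady states form a compact convex set. The risk is convex and continuous in $f\in C(X)$, and affine and continuous in $\mu$. Under these conditions, the minimax theorem [16] gives

$$\inf_f\max_\mu R(f,\mu)=\max_\mu\inf_fR(f,\mu)=0 .$$

MLPs are dense in $C(X)$ [17], so some MLP satisfies $\max_\mu R(f,\mu)<\varepsilon/4$. This strict inequality persists for nearby reservoirs, because the risk is jointly continuous in $(g,\mu)$ and limits of steady states are steady states.

We finally use Breiman's law of large numbers [18]. For a Feller chain on a compact space, started at any point, every weak limit of the empirical distributions is almost surely stationary. The chain $(x_t,u_t,\dots,u_{t+k-1})$ has stationary distributions $\mu\otimes p^{\otimes k}$. Thus the long-run mean square error for $F_k$ is at most $\varepsilon/4$. The inequality $(a+b)^2\le2a^2+2b^2$ now gives Eq. (1). ∎

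### Derivation of the Converse

Let $h$ denote differential entropy. Since $u_t$ is independent of $x_t$ and each map is an embedding,

$$h(x_{t+1}\mid u_t)=h(x_t)+\mathbb E\ln J_{u_t}(x_t).$$

All terms are finite, because the densities are bounded and supported in $X$. Therefore,

$$\sum_{t<T}I(u_t;x_{t+1})=h(x_T)-h(x_0)+T\sigma_T\le\ln\operatorname{vol}X-h(x_0)+T\sigma_T .$$

The data-processing inequality gives $I(u_t;x_{t+\tau})\le I(u_t;x_{t+1})$, which proves Eq. (2). By Fano's inequality [19] and concavity, every limit value $P_e$ of the time-averaged error probability satisfies

$$H_2(P_e)+P_e\ln(K-1)\ge H-\limsup\sigma_T,$$

where $H_2$ is the binary entropy. This proves Proposition 3.

The derivation of Eq. (2) also permits time-dependent maps and analog inputs. For a uniform input, $h(u_t)=\ln2$. The Gaussian maximum-entropy bound [19] gives

$$\mathbb E\bigl(u_t-f(x_{t+\tau})\bigr)^2\ge\frac{4}{2\pi e}\,e^{-2I(u_t;x_{t+\tau})}.$$

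Averaging over time with Jensen's inequality and dividing by $\mathbb Eu_t^2=1/3$ yields Eq. (4). ∎

### Derivation for the Masked Reservoir

Take $\beta$ small enough that all masked maps satisfy Eq. (5). Let $A^k_{t,v}$ be the set of states at time $t$ having a past of depth $k$ under Eq. (3) with latest symbol $v$. It depends on $t$ only through the phase, and

$$\operatorname{vol}\bigcup_vA^k_{t,v}\le\kappa^k\operatorname{vol}X.$$

The readout returns the least $v$ with $x_t\in A^{n+1}_{t,v}$. For $t>n$, an error requires $x_t\in A_{t,v}^{n+1}$ for some $v\ne u_{t-1}$.

Suppose that $r$ errors occur among the times $t_0+1,\dots,t_0+n$, where $t_0\ge n$. Replace $x_{t_0}$ by the nearest point of a fixed $d\Lambda^{-2n}$-net of $X$, which has $O(\Lambda^{2Nn})$ points. Under the same inputs, the new trajectory $\tilde x_t$ stays within $d\Lambda^{-n}$ of $x_t$. By continuation, at each error time,

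$$\tilde x_t\in\bigcup_{v\ne u_{t-1}}A^n_{t,v}.\tag{8}$$

Fix the phase of $t_0$, the net point, the $n$ inputs, and the $r$ times. The events (8) involve only the masks at times $t_0+1-n,\dots,t_0+n-1$, whose phases are distinct. Reveal these masks in time order, leaving the vector of the applied symbol until last at each time. Just before $b_{t-1,u_{t-1}}$ is revealed, both $\tilde x_{t-1}$ and the union in Eq. (8) are known. The conditional probability of Eq. (8) is therefore at most $\kappa^n\beta^{-N}\operatorname{vol}X$.

Summing over all fixed choices, the probability that any trajectory has $r$ errors in any such block is at most a constant times

$$n^{r+1}\bigl(\beta^{-N}\operatorname{vol}X\bigr)^r\bigl(K\Lambda^{2N}\kappa^r\bigr)^n .$$

This tends to zero if $r$ is chosen so that $K\Lambda^{2N}\kappa^r<1$. To recall $\tau$ inputs, decode one symbol, invert the masked map, and repeat. This fails only if one of $t,\dots,t-\tau+1$ is an error time, which proves Theorem 4. ∎

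---

## Supplementary Information

The following two sections prove that $\mathcal G_{q,\delta}$ is dense, which completes the proof of Theorem 1.

## S1. Preparation of the Reservoir

### Spreading of the State

We first arrange that the random input prevents the state from concentrating in a small ball. Estimates of this type were proved for random diffeomorphisms without a common invariant measure in Ref. [20]. Dissipation permits a short direct argument.

**Lemma S1.** *Every nonempty open subset of $\mathcal D$ contains an open ball $\mathcal B$ on which Eq. (5) holds and, for some $C_0,\alpha>0$,*

$$\mathbb P\bigl(|x_t-z|\le s\bigr)\le C_0\bigl(s^\alpha+e^{-\alpha t}\bigr)\tag{S1}$$

*for all $g\in\mathcal B$, $x_0\in X$, $z\in\mathbb R^N$, $s>0$, and $t\ge0$.*

*Proof.* We use a dimension count in the manner of Ref. [21]. Consider $j$ scalar equations $M(z)\theta=c(z)$, where $M$ and $c$ are locally Lipschitz and $M(z)$ has rank $j$. If $z$ ranges over a set $Z$ of Hausdorff dimension less than $j$, then almost every $\theta\in\mathbb R^D$ admits no solution. To see this, solve locally for $j$ coordinates of $\theta$. The exceptional parameters then form a countable union of Lipschitz images of subsets of $Z\times\mathbb R^{D-j}$, a set of dimension less than $D$.

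Take $g$ in the given open set, and label the symbols so that an iterate of $g_1$ contracts volume. Put $A=\bigcap_ng_1^n(X)$, so that $g_1(A)=A$. By continuation, the $d\Lambda^{-n}$-neighborhood of $A$ lies in $g_1^n(X)$, whose volume decays exponentially. Thus $A$ has upper box dimension $D_A<N$. Choose $m$ with $(m+1)D_A<mN$.

Add to $g_2$ a polynomial map $\theta$ of degree less than $m$. Its values at up to $m$ distinct points can be prescribed freely. For almost every $\theta$, the dimension count excludes both of the following:

- An orbit segment $a_0,\dots,a_m\in A$ of $g_2+\theta$ with $a_0,\dots,a_{m-1}$ distinct. This imposes $mN$ equations on a set of dimension at most $(m+1)D_A$.
- A cycle of $k<m$ distinct points of $A$. This imposes $kN$ equations on a set of dimension at most $kD_A$.

After an arbitrarily small such perturbation, no $m+1$ consecutive points of a $g_2$-orbit lie in $A$. By injectivity, $\bigcap_{i=0}^mg_2^i(A)=\emptyset$. By compactness, $\bigcap_{i=0}^mg_2^ig_1^{n_0-i}(X)=\emptyset$ for some $n_0$.

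Hence there are $s_0>0$ and a ball $\mathcal B$ about the perturbed reservoir with the following property. For each $g\in\mathcal B$, every set of diameter at most $s_0$ misses $g_w(X)$ for some word $w$ of length $n_0$.

Let $P_t(s)$ be the supremum of $\mathbb P(x_t\in S)$ over $g\in\mathcal B$, initial states, and closed sets $S$ of diameter at most $s$. Conditioning on the latest $n_0$ inputs gives

$$P_t(s)\le\bigl(1-\min_up_u^{\,n_0}\bigr)\,P_{t-n_0}(\Lambda^{n_0}s)\qquad(s\le s_0,\ t\ge n_0).$$

Iterating until the time is exhausted or the diameter exceeds $s_0$ yields Eq. (S1). ∎

### Short Cycles

**Lemma S2.** *For each $k_0$, there is a dense set of reservoirs for which the compact set*

$$\mathrm{Per}(g)=\{x\in X:\ g_w(x)=x\text{ for some }1\le|w|\le k_0\}$$

*is countable.*

*Proof.* A shortest cycle through a point visits distinct states. It therefore suffices to consider, for each word of length $k\le k_0$, the equations $g_{v_i}(z_i)=z_{i-1}$, with indices modulo $k$ and distinct interior points $z_i$. These are $kN$ equations in $kN$ unknowns. Approximate $g$ by a smooth reservoir, and add to each map a polynomial of degree less than $k_0$. By interpolation, the equations have a surjective derivative with respect to the coefficients. Parametric transversality [22] then implies that, for almost all coefficients, every solution is nondegenerate. The solutions are thus isolated, and hence countable. ∎

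## S2. Removal of Ambiguous States

Fix $q$, $\delta\in(0,1)$, and a ball $\mathcal B$ from Lemma S1. We construct $g^\omega\in\mathcal B$ and an integer $L$ such that

$$\mathbb P\bigl(x_{L+1}\in O_q(g^\omega)\bigr)<\delta\qquad\text{for every }x_0\in X.\tag{S2}$$

Integrating over $x_0$ with respect to any steady state then gives $g^\omega\in\mathcal G_{q,\delta}$, which proves density.

### Random Perturbation

Let $\varphi:\mathbb R^N\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]^N$, and compactly supported in $(-1,1)^N$. For a mesh size $\ell\le1$ and an amplitude $\eta\le1$, put

$$g^\omega_u(x)=g_u(x)+\sum_{j\in\mathbb Z^N}\varphi(x/\ell-j)\,\omega_{j,u},$$

where the $\omega_{j,u}$ are independent and uniform on $[0,\eta\ell]^N$. The perturbation has size $O(\ell)$ in $C^0$ and $O(\eta)$ in $C^1$, uniformly in $\omega$.

We call $c=(j,u)$ a *cell*. A step $(x,v)$ *touches* $c$ if $v=u$ and $x/\ell-j\in(-1,1)^N$. Its *home cell* is the unique cell with $v=u$ and $x/\ell-j\in[-\frac12,\frac12)^N$. If a step does not touch $c$, its image and Jacobian do not depend on $\omega_c$. If it does, its image lies in

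$$S_c=\{g_u(x)+b:\ (x,u)\text{ touches }c,\ b\in[0,2^N\ell]^N\}.$$

This set does not depend on $\omega$. Its diameter is at most $C_1\ell$, where $C_1=\sqrt N(2\Lambda+2^N)$.

We choose the parameters in the following order.

1. Choose $\eta$ so that $g^\omega\in\mathcal B$ whenever $g$ lies in the concentric ball of half the radius.
2. Choose $k_0$ so that
$$C_0\sum_{k>k_0}e^{-\alpha k}\le\frac\delta8,\qquad \Bigl(\frac{C_1}{\eta}\Bigr)^N\sum_{k>k_0}2q\,e^{-k/(2q)}\le\frac\delta{16}.\tag{S3}$$
3. Choose $g$ in the smaller ball with $\mathrm{Per}(g)$ countable, using Lemma S2.
4. Cover $\mathrm{Per}(g)$ by finitely many open balls whose radii satisfy $C_0\sum_is_i^\alpha\le\delta/8$. This is possible because the set is countable and compact. Let $V$ be their union.
5. Let $\ell\to0$, with $L=\lceil(\ln\ell)^2\rceil$.

All terms $o(1)$ below refer to this limit and are uniform in $\omega$ and the initial state.

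By compactness, $|g_w(x)-x|$ has a positive lower bound when $1\le|w|\le k_0$ and $g_w(x)\notin V$. For small $\ell$, it follows that

$$1\le|w|\le k_0,\quad|g^\omega_w(x)-x|\le C_1\ell\quad\Longrightarrow\quad g_w^\omega(x)\in V.\tag{S4}$$

### Witnesses of Ambiguity

A *trial* is a trajectory $x_0,\dots,x_{L+1}$ of $g^\omega$ under inputs $u_0,\dots,u_L$. Its *final cell* $c$ is the home cell of $(x_L,u_L)$. We call the trial a *hit* if both of the following hold.

- **(i)** None of its first $L$ steps touches $c$.
- **(ii)** The point $x_{L+1}$ has a $2q$-admissible past of some depth $k$, none of whose steps touches $c$, such that either $k=L$, or $k_0<k<L$ and $z_k\in S_c$.

A past as in (ii) is a *witness*. Fix an $\ell^2\Lambda^{-2L-1}$-net of $X$ with $e^{O(L)}$ points.

**Lemma S3.** *For small $\ell$, if Eq. (S2) fails for $\omega$, then a trial from some net point is a hit with probability at least $\delta/2$ over the inputs.*

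*Proof.* Let Eq. (S2) fail at $x'_0$, and let $x_0$ be a nearest net point. Under common inputs, $|x_{L+1}-x'_{L+1}|\le\ell^2\Lambda^{-L}$.

With probability at least $\delta$, the point $x'_{L+1}$ lies in $O_q(g^\omega)$. It then has an infinite $q$-admissible past with $v_1\ne u_L$. By Eq. (7), $x_{L+1}$ has a past of depth $L$ with the same symbols, lying within $\ell^2$ of the first one.

The derivative $Dg$ is uniformly continuous, and the second derivative of the perturbation is $O(1/\ell)$. Also, the Jacobians are at least $\Lambda^{-N}$. Corresponding Jacobians along the two pasts therefore differ by a factor $1+o(1)\le e^{1/(2q)}$. Hence the new past is $2q$-admissible.

If this past never touches $c$, it is a witness. Otherwise, let its first touch be at step $k+1$. We have $k\ge1$ because $v_1\ne u_L$, and both $z_k$ and $x_{L+1}$ lie in $S_c$. If $k>k_0$, the first $k$ steps form a witness. If $k\le k_0$, Eq. (S4) gives $x_{L+1}\in V$.

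If (i) fails, then $|x_{L+1}-x_{L+1-k}|\le C_1\ell$ for some $1\le k\le L$. For $k\le k_0$, this again gives $x_{L+1}\in V$. For $k>k_0$, we condition on $x_{L+1-k}$ and apply Eq. (S1).

By Eqs. (S1) and (S3), the exceptional events have total probability at most

$$\mathbb P(x_{L+1}\in V)+\sum_{k=k_0+1}^{L}C_0\bigl((C_1\ell)^\alpha+e^{-\alpha k}\bigr)\le\frac\delta8+\frac\delta8+o(1)\le\frac\delta2 .$$

Subtracting this from $\delta$ proves the lemma. ∎

### Repeated Trials

We need a single perturbation that works at all net points. To obtain it, we run many trials in the same perturbed reservoir and estimate one event in two ways. The use of witnesses that avoid specified coordinates is in the spirit of disjoint-occurrence arguments in percolation [23].

**Lemma S4.** *For small $\ell$ and any fixed $x_0$, the set $\Omega$ of perturbations whose hit probability is at least $\delta/2$ has probability at most $2^{-L^2}$.*

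*Proof.* Run $m=L^2$ trials from $x_0$, with independent input words and a common $\omega$. Let $c_i$ be the final cell of trial $i$. Let $E_i$ be the event that the first $i$ trials are hits and that their witnesses can be chosen with the following property: for each $j\le i$, no step of a trial or witness numbered below $j$ touches $c_j$. Let $E_0$ be the sure event.

*Lower bound for a fixed $\omega\in\Omega$.* Condition on the first $i-1$ words, suppose that $E_{i-1}$ holds, and fix suitable witnesses. These trials and witnesses contain at most $m(2L+1)$ steps. One of them can touch $c_i$ only if its position is within $2\sqrt N\ell$ of the state $x_L$ in trial $i$. By Eq. (S1), the probability that any of them does so is at most

$$m(2L+1)\,C_0\bigl((2\sqrt N\ell)^\alpha+e^{-\alpha L}\bigr)=o(1).$$

Trial $i$ is a hit with probability at least $\delta/2$. Thus $E_i$ has conditional probability at least $\delta/4$, and

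$$\mathbb P(E_m\mid\omega)\ge(\delta/4)^m.\tag{S5}$$

*Upper bound for fixed input words.* For a cell $c$, let $E_{i-1,c}$ be the event that

- $E_{i-1}$ holds with a choice of witnesses such that neither they nor the first $i-1$ trials touch $c$; and
- trial $i$ has final cell $c$ and satisfies (i).

These events are disjoint for different $c$, and they lie in $E_{i-1}$. Moreover, $E_{i-1,c}$ does not depend on $\omega_c$. Changing $\omega_c$ leaves unchanged the earlier trials, their chosen witnesses, and trial $i$ up to $x_L$.

Condition on all coordinates of $\omega$ except $\omega_c$, and suppose that $E_{i-1,c}$ holds. The set of points having a past as in (ii) is now fixed, because those pasts do not touch $c$. By Eq. (6), its volume is at most

$$2q\,e^{-L/(2q)}\operatorname{vol}X+(C_1\ell)^N\sum_{k>k_0}2q\,e^{-k/(2q)} .$$

Since $\varphi=1$ on the home cube, the endpoint $x_{L+1}$ of trial $i$ equals $\omega_c$ plus a fixed vector. It is therefore uniform on a cube of volume $(\eta\ell)^N$. By Eq. (S3) and the choice of $L$, condition (ii) has conditional probability at most $o(1)+\delta/16\le\delta/8$.

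The event $E_i$ with $c_i=c$ implies both $E_{i-1,c}$ and (ii). Hence, for the fixed words,

$$\mathbb P(E_i)\le\frac\delta8\sum_c\mathbb P(E_{i-1,c})\le\frac\delta8\,\mathbb P(E_{i-1}).$$

Thus $\mathbb P(E_m)\le(\delta/8)^m$ for every choice of words. Averaging over the words and comparing with Eq. (S5) gives

$$\mathbb P(\Omega)\,(\delta/4)^m\le(\delta/8)^m ,$$

which proves the lemma. ∎

The net has $e^{O(L)}$ points, and $e^{O(L)}2^{-L^2}\to0$. For small $\ell$, some $\omega$ therefore has hit probability below $\delta/2$ at every net point. By Lemma S3, this $\omega$ satisfies Eq. (S2). Hence $\mathcal G_{q,\delta}$ is dense in $\mathcal D$, and the proof of Theorem 1 is complete. ∎
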